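\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bS}{\mathbb S}
\newcommand{\wh}{\widehat}

\title{The Exact Flux Potential of Heterotic M--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the scalar potential of Ho\v{r}ava--Witten supergravity on any
compact spin seven--manifold with boundary is the sum of the F--terms and
D--terms of one flux superpotential and one K\"ahler potential. The identity is
exact and holds off shell. It includes all Kaluza--Klein modes of the metric,
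the warp factor, the three--form and the wall gauge fields, and it is valid for
the most general $N=1$ internal spinor. It differs from the usual supergravity
formula only by a sign in the D--terms of the gravitino multiplets. Along the
way we obtain a BPS form of the action with no restriction on the geometry. We
then show that a supersymmetric vacuum with walls is either Minkowski, on a
complex threefold times an interval, or anti--de Sitter, with walls whose almost
complex structure is nowhere integrable. On an interval the superpotential is
independent of the chiral fields that contain the volume and the orbifold
length.
\end{abstract}

\tableofcontents

\section{Introduction}

Fluxes are the main classical source of potential energy for the moduli of a
string compactification, and their effect is customarily summarized in a
superpotential \cite{GVW}. To use such a superpotential one must know how to
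recover the energy from it. In heterotic M--theory \cite{HW} this is not
obvious. The walls source the four--form and deform the internal space, while
the four--dimensional couplings are usually computed for the zero modes only and
to low order in $\kappa^{2/3}$ \cite{LOW}.

Anguelova and Zoubos \cite{AZ} avoided this expansion by reading off $W$ from
the gravitino mass on a seven--manifold with $SU(3)$ structure; see also
\cite{HM,MPS}. Their internal spinor involves two functions $a_L$ and $a_R$.
They left out the wall gauge fields and the moduli of the three--form, and they
assumed both the K\"ahler potential and the $N=1$ formula for the scalar
potential. They asked whether the extrema of $W$ give all the supersymmetry
conditions. They also suggested that vacua with $a_La_R\neq0$ might arise at
order $\kappa^{4/3}$, and that $W$ might fix all geometric moduli.

Much has since been learned about the bulk theory. Exceptional generalized
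geometry provides a holomorphic superpotential, a K\"ahler potential and a
moment map, and these reproduce the conditions for a Minkowski vacuum
\cite{PW,ASTW}. Smith and Waldram \cite{SW} wrote this superpotential in
explicit holomorphic variables and computed the infinitesimal moduli of
heterotic M--theory. A real superpotential for closed eight--manifolds was
recently found in \cite{AS}. Less is known about the potential itself. The bulk
action obeys a Lichnerowicz formula \cite{CSW,CM}, and in \cite{ASTW} it was
related to the square of the moment map for structures that satisfy the
involutivity, or F--term, condition. For $G_2$ structures, a superspace action
reproduces the internal Einstein--Hilbert term \cite{BBGLR}. These results on
the potential do not include the walls. Held \cite{Held}, who did include them,
looked for a sum of squares built from the $SU(3)$ structure forms and concluded
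that one exists only for special compactifications.

In this paper we prove that, for every configuration obeying the Bianchi
identity and the wall conditions, the potential obtained from eleven dimensions
is
\begin{equation}\label{main}
U=e^{K}\Big(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2\Big)
+\tfrac12\,\cN^{-1}(D,D)\,,
\end{equation}
where
\begin{equation}\label{WK}
W=\int_M e^{3\Delta}\,\zeta^T\Big(\gamma^a\nabla_a-\tfrac14\hat G
+\tfrac i4 m\Big)\zeta\,,\qquad
K=-3\ln\cV\,,\qquad \cV=\int_Me^{2\Delta}\,.
\end{equation}
Here $e^{2\Delta}$ is the warp factor, $\zeta$ is a unit complex spinor, $m$ is
the external flux, and a hat denotes Clifford multiplication by a form. $D$ is
the moment map of $K$. The form $\cN$ is the gauge kinetic matrix, with its sign
reversed on the vectors in the gravitino multiplets.

The bulk functionals (\ref{WK}) are those of \cite{PW,ASTW,SW}, and our method
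rests on the local $SU(8)$ structure of eleven--dimensional supergravity
\cite{CJ,CSW}. What is new, to our knowledge, is the identity (\ref{main}) with
all F--terms and D--terms switched on and for a general spinor, together with
the treatment of the walls. The gauge fields do not appear in (\ref{WK}).
Nevertheless their F--terms, D--terms and metric all follow from it through the
boundary condition on the three--form. As applications we answer the question of
\cite{AZ} about the extrema, rule out supersymmetric vacua with small non--zero
$a_L$, and find directions along which $W$ is always constant.

Section 2 sets up the problem and computes the variation of $W$. Section 3
derives the metric and the D--terms from $K$. Section 4 proves (\ref{main}), and
Section 5 applies the results to vacua and moduli. Section 6 discusses their
limits. Conventions and gamma matrix algebra are collected in two appendices.

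\section{Flux superpotential}

\subsection{Seven--manifolds with walls}

We set $\kappa=1$. The bulk Lagrangian is $\frac12R-\frac14|G|^2$ together with
the Chern--Simons term $-\frac1{12}C\wedge G\wedge G$. Each wall carries the
Gibbons--Hawking term and $-\frac12|F|^2$ \cite{HW,Moss}. Norms of wall fields
are taken with an invariant non--degenerate form $\langle\,,\rangle$ on the
gauge algebra, which absorbs the coupling constant. We do not assume that this
form is positive. The combination $\tr F^2-\frac12\tr R^2$ is therefore covered
by treating the connection on the tangent bundle of the wall as one more gauge
field, as is often done for the heterotic string \cite{dlOS}. The word ``exact''
will always refer to this action.

Let $M$ be a compact connected spin seven--manifold. Its boundary $X$, which may
be empty, has outward unit normal $n$ and mean curvature $H=\operatorname{div}n$.
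All fields are smooth. We take
\begin{equation}
ds^2_{11}=e^{2\Delta}ds_4^2+g\,,\qquad G_{11}=G+m\,e^{4\Delta}\vol_4\,,
\qquad dG=0\,.
\end{equation}
As usual, the external flux is dualized to the internal form $G_7=m\,\vol$,
which is locally $d\tilde C+\frac12C\wedge G$. The eleven--dimensional scalar
curvature is $e^{-2\Delta}R_4+R-8\nabla^2\Delta-20|d\Delta|^2$, and the mean
curvature of a wall is $H+4\partial_n\Delta$. After an integration by parts the
Lagrangian for the Einstein frame metric $\cV\,ds_4^2$ is $\frac12R_E-U$, with
\begin{equation}\label{U}
\cV^2U=\tfrac12\int_Me^{4\Delta}\Big(-R-12|d\Delta|^2+\tfrac12|G|^2
+\tfrac12m^2\Big)+\int_Xe^{4\Delta}\Big(\tfrac12|F|^2-H\Big).
\end{equation}

Four supercharges are singled out by writing the supersymmetry parameter as
$\eta_+\otimes e^{\Delta/2}\zeta+\mathrm{c.c.}$, with $\zeta^\dagger\zeta=1$.
Each component of $X$ has a chirality $s=\pm1$, and the wall conditions are
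\begin{equation}\label{bc}
G|_X=s\,\langle F\wedge F\rangle\,,\qquad \hat n\,\zeta=s\,\zeta\,.
\end{equation}
For forms, $|_X$ means pull--back. By a \emph{configuration} we mean any
$(\Delta,g,G,m,A,\zeta)$ satisfying $dG=0$ and (\ref{bc}). A suitable $\zeta$
always exists, since the chiral spinor bundle of $X$ has real rank $8>6$ and the
spinor bundle of $M$ has real rank $16>7$. It is an auxiliary field, as $U$ does
not depend on it.

We will use the bilinears
\begin{equation}
f=e^{3\Delta}\zeta^T\zeta\,,\quad k_a=\zeta^\dagger\gamma_a\zeta\,,\quad
\Phi_{abc}=-ie^{3\Delta}\zeta^T\gamma_{abc}\zeta\,,\quad
\Theta_{abcd}=\zeta^\dagger\gamma_{abcd}\zeta\,.
\end{equation}
The matrix $\hat n$ is antisymmetric, so on $X$ we have
$\zeta^T\hat n=-s\zeta^T$, $f=0$ and $k=sn$.

At any point one can write $\zeta=a_R\theta+\bar a_L\bar\theta$, where $\theta$
is a unit spinor with $\theta^T\theta=0$. This is the ansatz of \cite{AZ},
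normalized so that $|a_L|^2+|a_R|^2=1$. The spinor $\theta$ defines the $SU(3)$
structure $v=\theta^\dagger\gamma_{(1)}\theta$,
$J=-i\theta^\dagger\gamma_{(2)}\theta$, $\Omega=-i\theta^T\gamma_{(3)}\theta$,
with $\hat v\theta=\theta$. Then
\begin{equation}\label{su3}
\begin{gathered}
f=2e^{3\Delta}a_R\bar a_L\,,\qquad k=(|a_R|^2-|a_L|^2)\,v\,,\\
\Phi=e^{3\Delta}\big(a_R^2\,\Omega+\bar a_L^2\,\bar\Omega
+2a_R\bar a_L\,v\wedge J\big)\,.
\end{gathered}
\end{equation}
We do not need $\theta$ to be globally defined.

\subsection{The superpotential}

\subsubsection{Preliminaries}

The gravitino variation is given by the operator
$\nabla_M+\frac1{24}(3\hat G_{11}\Gamma_M-\Gamma_M\hat G_{11})$. Its internal
and external components lead to
\begin{align}
\psi_a&=(\nabla_a+\cA_a)\zeta\,,\qquad
\cA_a=\tfrac12\partial_a\Delta+\tfrac1{24}(3\hat G\gamma_a-\gamma_a\hat G)
+\tfrac{i}{12}m\gamma_a\,,\\
\lambda&=\big(\tfrac12\wh{d\Delta}+\tfrac1{12}\hat G-\tfrac i6m\big)\zeta\,.
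\end{align}
Supersymmetry is unbroken when
\begin{equation}\label{kse}
\psi_a=0\,,\qquad 2\lambda=-\mu\,e^{-\Delta}\bar\zeta\,,\qquad
\hat F\zeta=0\ \text{ on }X\,,
\end{equation}
for a constant $\mu$. The metric $ds_4^2$ then has cosmological constant
$-3|\mu|^2$.

Let $\bS=\mathbb C^8$ be the spinor space, and regard antisymmetric matrices
such as $\gamma^a$ as elements of $\Lambda^2\bS$. The complex bilinear pairing
on $\Lambda^\bullet\bS$ is written $(\,,)$, and the associated contraction
$\iota$. We repackage the fermion variations as
\begin{align}
\rho&=\gamma^a\psi_a+2\lambda=(\gamma^a\nabla_a+\cB)\zeta\,,\qquad
\cB=\tfrac32\wh{d\Delta}-\tfrac14\hat G+\tfrac i4m\,,\\
\chi&=\gamma^a\wedge\psi_a\in\Lambda^3\bS\,,\qquad
|\chi|^2=2\psi_a^\dagger\psi_a+|\gamma^a\psi_a|^2\,.\label{chi}
\end{align}
The norm follows from (\ref{ext3}). It shows that $\psi_a\mapsto\chi$ is
injective, and hence an isomorphism, both spaces having dimension 56. Since
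$\zeta^T\gamma_a\zeta=0$, the superpotential is
$W=\int_Me^{3\Delta}\zeta^T\rho$.

\subsubsection{Chiral variations}

A variation $Y$ of a configuration consists of $\delta\Delta$, $\delta\zeta$ and
\begin{equation}
\delta g=2h\,,\qquad c=\delta C\,,\qquad
\tilde c=\delta\tilde C-\tfrac12C\wedge c\equiv i_u\vol\,,\qquad q=\delta A\,.
\end{equation}
Thus $\delta G=dc$ and $\delta G_7=d\tilde c+c\wedge G$. Spinor components refer
to an orthonormal coframe with $\delta e^a=h^a{}_be^b$, and we put $t=\tr h$. We
call $Y$ \emph{admissible} if it preserves the norm of $\zeta$ and its chirality
on $X$, and if
\begin{equation}\label{adm}
c|_X=2s\,\langle q\wedge F\rangle\,.
\end{equation}

The chiral components of $Y$ are $\hat q\zeta$ on the walls and, in the bulk,
\begin{align}
\sigma&=\delta\zeta+\big(\tfrac32\delta\Delta+\tfrac34t+Q\big)\zeta\,,\qquad
Q=\tfrac14(\hat{\tilde c}-\hat c)=\tfrac14(i\hat u-\hat c)\,,\\
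p&=\iota_\zeta\Big(\tfrac14h_{ab}\,\gamma^a\wedge\gamma^b
-\tfrac i{24}u_a\,\gamma^{ab}\wedge\gamma_b
-\tfrac1{24}c_{abd}\,\gamma^{ab}\wedge\gamma^d\Big)\,.
\end{align}
Appendix B shows that, for any $\psi_a$,
\begin{equation}\label{Pi}
(p,\chi)=\zeta^T\Pi^a\psi_a\,,\qquad
\Pi^a=-\big(h^{ab}+\tfrac12t\,\delta^{ab}\big)\gamma_b
+\tfrac i2u_b\gamma^{ba}+\tfrac14\{\hat c,\gamma^a\}\,,
\end{equation}
and that $|p|^2=\mathsf g(Y,Y)$, where
\begin{equation}\label{kin}
\mathsf g(Y,Y')=\tfrac12\tr(hh')+\tfrac14\,(tt'+c\cdot c'+u\cdot u')\,.
\end{equation}
This is the usual Kaluza--Klein kinetic term.

Since $\mathsf g$ is positive, the 70 real components of $(h,c,u)$ are mapped
isomorphically onto the 35--dimensional complex space
$\ker\iota_\zeta\subset\Lambda^3\bS$. The remaining 16 real components
$(\delta\Delta,\delta\zeta)$ make $\sigma\in\bS$ arbitrary. Similarly
$|\hat q\zeta|=|q|$, so for each gauge generator $\hat q\zeta$ fills the
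three--dimensional space of spinors of chirality $-s$ annihilated by $\zeta^T$.
We define a complex structure $I$ as multiplication of
$(\sigma,p,\hat q\zeta)$ by $i$.

The wall conditions need not be preserved by $I$. However, admissible variations
are dense in the space of square integrable triples $(\sigma,p,\hat q\zeta)$.
Indeed, variations supported in the interior are unconstrained, and (\ref{adm})
can be solved by a bounded $c$ supported in an arbitrarily thin collar. All
gradients and inverse metrics below are taken on this complex space. They are
algebraic, so no regularization is involved.

\subsubsection{Variation of the superpotential}

We now show that the bulk part of $\delta W$ has the integrand
$e^{3\Delta}\mathcal I$, where $\mathcal I=2\sigma^T\rho+\zeta^T\Pi^a\psi_a$.
There are four kinds of variation. In each case only the symmetric part of a
matrix contributes between $\zeta^T$ and $\zeta$.

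\emph{Spinor and warp factor.} $W$ is quadratic in $\xi=e^{3\Delta/2}\zeta$, and
the operator in (\ref{WK}) is formally symmetric for the bilinear pairing. Hence
$\delta W=2\int_Me^{3\Delta}\sigma^T\rho+\int_X\xi^T\hat n\,\delta\xi$. The last
integrand is $-\frac s2\delta f$, which vanishes on $X$.

\emph{Metric.} The Dirac operator varies by $-h^{ab}\gamma_a\nabla_b$ plus
Clifford multiplication by a one--form \cite{BG}, and the latter drops out. At
fixed $G$ we have
$\delta(\hat G\,\vol)=\frac12(t\hat G+h^{ab}\gamma_a\hat G\gamma_b)\vol$, while
$m\,\vol$ does not vary. The integrand of $\delta W$ is therefore $e^{3\Delta}$
times
\begin{multline}
\zeta^T\Big[t\gamma^a\nabla_a-h^{ab}\gamma_a\nabla_b
-\tfrac18\big(t\hat G+h^{ab}\gamma_a\hat G\gamma_b\big)\Big]\zeta\\
=\tfrac32t\,\zeta^T\rho-\big(h^{ab}+\tfrac12t\delta^{ab}\big)
\zeta^T\gamma_a\psi_b=\mathcal I\,.
\end{multline}
To check the first equality, note that on the right $t\hat G$ has the
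coefficient $-\frac38+\frac1{24}+\frac5{24}=-\frac18$, and $itm$ has the
coefficient $\frac38-\frac1{12}-\frac7{24}=0$.

\emph{Six--form.} Since $f$ vanishes on $X$, we have
$\delta W=\frac i4\int f\,d\tilde c=-\frac i4\int u^a\partial_af$. On the other
hand
\begin{equation}\label{dWu}
\mathcal I=-\tfrac i2\zeta^T\big(u^a\psi_a+2\hat u\lambda\big)
=-\tfrac i2u^a\zeta^T\big(\nabla_a+\tfrac32\partial_a\Delta\big)\zeta
=-\tfrac i4e^{-3\Delta}u^a\partial_af\,,
\end{equation}
because the flux terms $\frac18\{\hat u,\hat G\}-\frac i4m\hat u$ are
antisymmetric.

\emph{Three--form.} Here
$\delta W=-\frac14\int\xi^T\wh{dc}\,\xi+\frac i4\int f\,c\wedge G$, with
$\wh{dc}=\frac12[\gamma^a,\nabla_a\hat c]$. Integrating by parts gives
\begin{equation}\label{dWc}
\delta W=\tfrac14\int_M\xi^T[\gamma^a,\hat c]\nabla_a\xi
+\tfrac i4\int_Mf\,c\wedge G+\tfrac14\int_Xs\,\xi^T\hat c\,\xi\,.
\end{equation}
In $\mathcal I=\zeta^T(-\frac12\hat c\rho+\frac14\{\hat c,\gamma^a\}\psi_a)$ the
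terms with $m$ cancel, and (\ref{contr}) gives
\begin{equation}
\mathcal I=\tfrac14\zeta^T[\gamma^a,\hat c]\big(\nabla_a
+\tfrac32\partial_a\Delta\big)\zeta
+\tfrac1{32}\zeta^T\big(\hat c\hat G+\gamma^a\hat c\hat G\gamma_a\big)\zeta\,.
\end{equation}
By (\ref{sym}) the last term equals
$\frac1{32}\tr(\hat c\hat G)\,\zeta^T\zeta=\frac i4*(c\wedge G)\,\zeta^T\zeta$.
So the bulk terms of (\ref{dWc}) are reproduced. Only $c|_X$ contributes to the
wall term, and it is given by (\ref{adm}).

Adding the four cases, we find for every admissible variation
\begin{equation}\label{dW}
\delta W=\int_Me^{3\Delta}\Big(2\sigma^T\rho+(p,\chi)\Big)
-\tfrac12\int_Xe^{3\Delta}\big\langle(\hat q\zeta)^T\hat F\zeta\big\rangle\,.
\end{equation}
This is complex linear in $(\sigma,p,\hat q\zeta)$, and in this sense $W$ is
holomorphic in the presence of walls. The last term is a multiple of
$\int_X\Phi\wedge\langle q\wedge F\rangle$, the variation of the holomorphic
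Chern--Simons functional. The gauge contribution sought in \cite{AZ} is thus
already contained in (\ref{WK}).

\subsubsection{Comparison with earlier superpotentials}

For $\Delta=m=0$, and up to the signs of $W$ and $G$, (\ref{WK}) is the spinor
expression evaluated in \cite{AZ}. With warping its weight is $e^{3\Delta}$,
whereas \cite{AZ} has $e^{\Delta}$. The weight $e^{3\Delta}$ is the one that
gives the known condition $d(e^{3\Delta}\Omega)=0$; see Section 5.

Let us also identify $I$ with the complex structure of \cite{ASTW,SW}. For a
real unit spinor $\eta$ put $\varphi=-i\eta^T\gamma_{(3)}\eta$ and
$\nabla_a\eta=iT_{ab}\gamma^b\eta$. Then
$d\varphi=-2T_{ab}\,e^a\wedge i_b{*\varphi}$, so that
$\varphi\wedge d\varphi=-8\tr T\,\vol=8i\,\eta^T\gamma^a\nabla_a\eta\,\vol$.
This polynomial identity extends to complex $\eta$ with $\eta^T\eta=1$. Where
$f\ne0$ we apply it to $\eta=\zeta/\sqrt{\zeta^T\zeta}$, for which
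$\varphi=\Phi/f$. The density of $W$ becomes
\begin{equation}\label{hol}
\tfrac i4f\big(G_7+i\varphi\wedge G-\tfrac12\varphi\wedge d\varphi\big)
=\tfrac i4f\big(d\beta+\tfrac12\alpha\wedge d\alpha\big)\,,
\end{equation}
with $\alpha=C+i\varphi$ and $\beta=\tilde C+\frac i2C\wedge\varphi$. Up to
conventions, this is the formula of \cite{SW}.

By (\ref{hol}), the bulk integrand of (\ref{dW}) is a linear combination of the
43 components of $(\delta f,\delta\alpha,\delta\beta)$. Fix the values of the
fields at a point and vary their first derivatives. The allowed $\nabla_a\zeta$
span all $\psi_a$ over $\mathbb C$. The matrices $\hat G$ and $1$ span all
symmetric matrices, so $\lambda$ spans $\bS$ independently. Hence each of the 43
components of $(\sigma,p)$ is a combination of
$(\delta f,\delta\alpha,\delta\beta)$, and the two sets span the same space. So
$(f,\alpha,\beta)$ are holomorphic coordinates on the space of bulk field values
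wherever $f\neq0$. By continuity, $I$ is integrable on all of this space.

\section{K\"ahler potential and D--terms}

\subsection{The metric on field space}

Consider the space of bulk field values at one point of $M$. On its spinor
bundle $\mathcal D=\delta+Q$ is a unitary connection. Let $\cR$ be its
curvature. Appendix B proves that
\begin{equation}\label{pp}
p^\dagger p'=\mathsf g(Y,Y')-\zeta^\dagger\cR(Y,Y')\zeta\,.
\end{equation}
Put $\nu=e^{2\Delta}\sqrt{\det g}$ and $\phi=\nu^{3/4}\zeta$. Then
$\nu=(\phi^\dagger\phi)^{2/3}$ and $\mathcal D\phi=\nu^{3/4}\sigma$. Therefore
$\partial\nu=\frac23\nu\,\zeta^\dagger\sigma$, and its exterior derivative on
field space is
\begin{equation}
d\partial\nu(Y,Y')=\tfrac23\nu\Big[\sigma^\dagger\sigma'
-\tfrac13\sigma^\dagger\zeta\,\zeta^\dagger\sigma'-(Y\leftrightarrow Y')\Big]
+\tfrac23\nu\,\zeta^\dagger\cR(Y,Y')\zeta\,.
\end{equation}
By (\ref{pp}) we have
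$-2\zeta^\dagger\cR\zeta=p^\dagger p'-p'^\dagger p$. It follows that
\begin{equation}\label{dV}
\partial\cV=\tfrac23\int_Me^{2\Delta}\zeta^\dagger\sigma\,,
\end{equation}
and that the complex Hessian of $-3\cV$ in the bulk fields is the first term of
\begin{equation}\label{G}
\cG(Y,Y')=\int_Me^{2\Delta}\Big(p^\dagger p'-2\sigma^\dagger\sigma'
+\tfrac23\sigma^\dagger\zeta\,\zeta^\dagger\sigma'\Big)
+\tfrac12\int_Xe^{2\Delta}\big\langle(\hat q\zeta)^\dagger\hat q'\zeta\big\rangle\,.
\end{equation}
The second term is the kinetic term of the Yang--Mills action. We take
(\ref{G}) as the hermitian form on the full space of variations.

The wall term is also generated by $\cV$, in the following sense. Locally
(\ref{bc}) says that $C|_X=s\,\mathrm{CS}(A)+dB$. A general variation then has
$c|_X=2s\langle q\wedge F\rangle+db$, with
$b=\delta B-s\langle A\wedge q\rangle$. One reaches the admissible case $b=0$ by
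a gauge transformation $\delta C=d\Lambda$, $\delta B=\Lambda|_X$ supported in a
collar. As the collar shrinks, (\ref{dV}) evaluated on this transformation tends
to $-\frac16\int_Xs\,e^{2\Delta}\zeta^\dagger\hat\Lambda\zeta$. The extension of
$\partial\cV$ to $b\ne0$ that is insensitive to such transformations is thus
\begin{equation}
\vartheta=\tfrac23\int_Me^{2\Delta}\zeta^\dagger\sigma
+\tfrac16\int_Xs\,e^{2\Delta}\zeta^\dagger\hat b\,\zeta\,.
\end{equation}
The exterior derivative of $b$ on field space is
$-2s\langle q\wedge q'\rangle$. On admissible variations it contributes
$\frac12\int_Xe^{2\Delta}\zeta^\dagger\langle[\hat q,\hat q']\rangle\zeta$ to
$-3d\vartheta$. Hence $-3d\vartheta(Y,Y')=\cG(Y,Y')-\cG(Y',Y)$, wall term
included.

Constant shifts of $\Delta$ and constant phase rotations of $\zeta$ act as
K\"ahler transformations. They are generated by the vector $Y_0$ with
$\sigma=\zeta$ and $p=q=0$, which satisfies
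\begin{equation}
\delta W(Y_0)=2W\,,\qquad\cG(Y_0,\cdot)=-2\,\partial\cV\,,\qquad
\cG(Y_0,Y_0)=-\tfrac43\cV\,.
\end{equation}
The indices $I,\bar J$ in (\ref{main}) refer to the quotient by $Y_0$, which we
represent by the orthogonal complement $\ker\partial\cV$. On this complement
$K_{I\bar J}$ is $\cG/\cV$, and $D_IW=\partial_IW+W\partial_IK$ is $\delta W$.
The line through $Y_0$ contributes $-3|W|^2/\cV$ to the squared norm of
$\delta W$. Consequently
\begin{equation}\label{cone}
e^K\Big(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2\Big)
=\cV^{-2}\,\cG^{-1}(\delta W,\delta W)\,.
\end{equation}

\subsection{D--terms}

A gauge parameter $E$ consists of a vector field $w$ tangent to $X$, a two--form
$\Lambda$, a five--form $\tilde\Lambda$ and a Yang--Mills parameter $\epsilon$,
with $\Lambda|_X=2s\langle\epsilon F\rangle$. As in exceptional geometry we add
a one--form $\tau$, which acts trivially. The resulting admissible variation
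$Y_E$ is
\begin{equation}
\begin{gathered}
h_{ab}=\nabla_{(a}w_{b)}\,,\qquad\delta\Delta=w^a\partial_a\Delta\,,\qquad
\delta\zeta=\nabla_w\zeta+\tfrac14\nabla_aw_b\,\gamma^{ab}\zeta\,,\\
c=i_wG+d\Lambda\,,\qquad\tilde c=i_wG_7+d\tilde\Lambda-\Lambda\wedge G\,,\qquad
q=i_wF+d_A\epsilon\,.
\end{gathered}
\end{equation}
Since $K$ is invariant, the moment map is
$D(E)=i\,\partial K(Y_E)=2\cV^{-1}\int_Me^{2\Delta}\im\zeta^\dagger\sigma$.

The bulk parameters form an arbitrary complex antisymmetric matrix
\begin{equation}
\hat E=-\hat w+\hat\Lambda-\hat{\tilde\Lambda}+i\hat\tau\,,\qquad
|\hat E|^2=4\big(|w|^2+|\Lambda|^2+|\tilde\Lambda|^2+|\tau|^2\big)\,.
\end{equation}
We introduce the antihermitian matrices
\begin{equation}
N^a=\gamma^{ab}w_b-\tfrac12\{\gamma^a,\hat\Lambda\}
+\tfrac12[\gamma^a,\hat{\tilde\Lambda}]\,,\qquad
N_0=\wh{i_wG_7}-\wh{i_wG}-\wh{\Lambda\wedge G}\,.
\end{equation}
The definition of $\sigma$ gives the first of the following equations, and the
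second is derived in Appendix B:
\begin{align}
4\im\zeta^\dagger\sigma&=\im\zeta^\dagger\big[4\nabla_w+(\nabla_aN^a)
+N_0\big]\zeta\,,\\
\im\big(\hat E,\iota_{\bar\zeta}\chi-\zeta\wedge\bar\rho\big)
&=\im\zeta^\dagger\big[4\nabla_w-2N^a(\nabla_a+\partial_a\Delta)
+N_0\big]\zeta\,.\label{Did}
\end{align}
Their difference, multiplied by $e^{2\Delta}$, is the divergence of
$e^{2\Delta}\im\zeta^\dagger N^a\zeta$. On the wall, chirality gives
$n_a\zeta^\dagger N^a\zeta=-s\,\zeta^\dagger\hat\Lambda\zeta
=-2\langle\epsilon,\zeta^\dagger\hat F\zeta\rangle$. Therefore
\begin{equation}\label{D}
\cV\,D(E)=\tfrac12\int_Me^{2\Delta}\im\big(\hat E,\iota_{\bar\zeta}\chi
-\zeta\wedge\bar\rho\big)
-\int_Xe^{2\Delta}\im\langle\epsilon,\zeta^\dagger\hat F\zeta\rangle\,.
\end{equation}

Finally we specify the quadratic form in (\ref{main}):
\begin{equation}\label{N}
\cN(E,E)=\tfrac18\int_M\Big(|\hat E|^2-2|\hat E\zeta|^2\Big)
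+\int_X\langle\epsilon,\epsilon\rangle\,.
\end{equation}
Without the term $|\hat E\zeta|^2$, this is the kinetic matrix of the
Kaluza--Klein, three--form and Yang--Mills vectors, extended to the magnetic
partners of the bulk vectors. The stabilizer $SU(7)$ of $\zeta$ splits
$\Lambda^2\bS$ as $\mathbf{21}\oplus\mathbf 7$. The extra term reverses the sign
on the $\mathbf 7$, which labels the gravitino multiplets. As before, $\cN$ is
inverted on the square integrable parameters.

\section{The scalar potential}

\subsection{BPS form of the action}

We first write (\ref{U}) in terms of the fermion variations. The bulk part of
this calculation is a version of the Lichnerowicz formula of \cite{CSW,CM}. We
give it because we need the total derivative.

By (\ref{chi}),
$2|\chi|^2-6|\rho|^2=4\psi_a^\dagger\psi_a+2|\gamma^a\psi_a|^2-6|\rho|^2$. The
terms quadratic in $\nabla\zeta$ add up to
$-4\nabla_a\zeta^\dagger\gamma^{ab}\nabla_b\zeta$. With
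$\cA=\gamma^a\cA_a=\frac12\wh{d\Delta}-\frac5{12}\hat G+\frac{7i}{12}m$, the
remaining terms are determined by
\begin{align}
4\cA_a^\dagger+(2\cA^\dagger-6\cB^\dagger)\gamma_a
&=-6\partial_a\Delta-8\partial^b\Delta\,\gamma_{ba}
+\tfrac12\{\gamma_a,\hat G\}\,,\\
4\cA_a^\dagger\cA_a+2\cA^\dagger\cA-6\cB^\dagger\cB
&=-12|d\Delta|^2+\tfrac12|G|^2+\tfrac12m^2+2\{\wh{d\Delta},\hat G\}\,.
\label{quad}
\end{align}
The first line follows by substitution, and the second is checked in Appendix B.
Now use $\gamma^{ab}\nabla_a\nabla_b=-\frac14R$,
$\re\zeta^\dagger\nabla_a\zeta=0$ and $dG=0$. This gives
\begin{equation}
\begin{gathered}
e^{4\Delta}\big(2|\chi|^2-6|\rho|^2\big)
=e^{4\Delta}\big(-R-12|d\Delta|^2+\tfrac12|G|^2+\tfrac12m^2\big)
+\nabla_a(e^{4\Delta}j^a)\,,\\
j^a=-4\re\zeta^\dagger\gamma^{ab}\nabla_b\zeta
+\tfrac12\zeta^\dagger\{\gamma^a,\hat G\}\zeta\,.
\end{gathered}
\end{equation}

On the wall we treat the first term of $j^a$ as in positive energy theorems with
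a boundary \cite{GHHP}. Differentiate $\hat n\zeta=s\zeta$ along a tangent
direction $i$ and multiply by $\zeta^\dagger\gamma^i$. The result is
$2\zeta^\dagger\hat n\gamma^i\nabla_i\zeta=H$. The second term has normal
component $s\,\zeta^\dagger\hat G\zeta$, to which only $G|_X$ contributes. By
(\ref{bc}) and $\wh{F\wedge F}=\hat F^2+|F|^2$, it equals
$|F|^2-|\hat F\zeta|^2$. Thus
\begin{equation}
n_aj^a=-2H+|F|^2-|\hat F\zeta|^2\,.
\end{equation}
The first two terms are exactly the wall terms of $2\cV^2U$. Hence every
configuration satisfies
\begin{equation}\label{BPS}
\cV^2U=\int_Me^{4\Delta}\big(|\chi|^2-3|\rho|^2\big)
+\tfrac12\int_Xe^{4\Delta}|\hat F\zeta|^2\,.
\end{equation}
So the Ho\v{r}ava--Witten potential is always a signed sum of squares of the
supersymmetry variations. In these variables none of the restrictions found in
\cite{Held} is needed.

\subsection{F--terms and D--terms}

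It remains to compute the norms of (\ref{dW}) and (\ref{D}). We use
\begin{equation}\label{split}
|\chi|^2=|\zeta\wedge\chi|^2+|\iota_{\bar\zeta}\chi|^2\,,\qquad
|\rho|^2=|\zeta^T\rho|^2+|\zeta\wedge\bar\rho|^2\,.
\end{equation}

On $\ker\iota_\zeta$ the functional $p\mapsto(p,\chi)$ has norm
$|\zeta\wedge\chi|$. Write $\sigma=z\zeta+\sigma_\perp$ with
$\zeta^\dagger\sigma_\perp=0$. The corresponding terms of (\ref{G}) are
$-\frac43|z|^2-2|\sigma_\perp|^2$, and those of (\ref{dW}) are
$2z\,\zeta^T\rho+2\sigma_\perp^T\rho$. On the wall, $\hat q\zeta$ pairs with the
part of $\hat F\zeta$ orthogonal to $\zeta$. Therefore
\begin{multline}\label{VF}
\cG^{-1}(\delta W,\delta W)=\int_Me^{4\Delta}\Big(|\zeta\wedge\chi|^2
-3|\zeta^T\rho|^2-2|\zeta\wedge\bar\rho|^2\Big)\\
+\tfrac12\int_Xe^{4\Delta}\Big(|\hat F\zeta|^2
-|\zeta^\dagger\hat F\zeta|^2\Big)\,.
\end{multline}

Next write $\hat E=\hat E_{21}+\hat E_7$, where
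$\hat E_7=\bar\zeta\wedge\iota_\zeta\hat E$. The bulk integrand of (\ref{N}) is
$\frac18(|\hat E_{21}|^2-|\hat E_7|^2)$. In (\ref{D}), $\hat E_{21}$ pairs only
with $\iota_{\bar\zeta}\chi$, and $\hat E_7$ only with $\zeta\wedge\bar\rho$.
Therefore
\begin{equation}\label{VD}
\tfrac12\cV^2\cN^{-1}(D,D)=\int_Me^{4\Delta}\Big(|\iota_{\bar\zeta}\chi|^2
-|\zeta\wedge\bar\rho|^2\Big)
+\tfrac12\int_Xe^{4\Delta}|\zeta^\dagger\hat F\zeta|^2\,.
\end{equation}

By (\ref{split}), the sum of (\ref{VF}) and (\ref{VD}) is the right hand side of
(\ref{BPS}). Together with (\ref{cone}), this proves our main result:

\begin{quote}
\emph{For every configuration on a compact spin seven--manifold, with or without
walls, the eleven--dimensional potential (\ref{U}) equals (\ref{main}). Here $W$
and $K$ are given by (\ref{WK}), the metric by (\ref{G}) and $\cN$ by
(\ref{N}).}
\end{quote}

Two closed examples serve as checks. First take a real $\zeta$ with
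$\nabla_a\zeta=iT\gamma_a\zeta$ for a real constant $T$, and $G=\Delta=0$. The
D--terms vanish, and the integrand of (\ref{VF}) is
$63(T+\frac m{12})^2-3(7T+\frac m4)^2=-84T^2+\frac14m^2$. This agrees with
(\ref{U}), since $R=168T^2$.

Next take a flat torus with constant $\zeta$, no flux and arbitrary $\Delta$. In
units of $e^{4\Delta}|d\Delta|^2$, the F--terms give $-\frac92$ and the D--terms
give $\frac34-\frac94$. The total is $-6$, as (\ref{U}) requires. With the
positive kinetic matrix in place of $\cN$ it would be $-\frac32$. So the sign
reversal in (\ref{N}) is necessary. It has no effect once the F--terms along
$\sigma_\perp$ vanish, because then $\zeta\wedge\bar\rho=0$.

\section{On moduli stabilization}

\subsection{Supersymmetric vacua}

Put $\mu=-W/\cV$. The equation $D_IW=0$ reads
$\delta W=-3\mu\,\partial\cV$. By (\ref{dW}) and (\ref{dV}) it is equivalent to
\begin{equation}
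\rho=-\mu e^{-\Delta}\bar\zeta\,,\qquad\zeta\wedge\chi=0\,,\qquad
\hat F\zeta=(\zeta^\dagger\hat F\zeta)\,\zeta\,.
\end{equation}
By (\ref{D}), the equation $D=0$ adds $\iota_{\bar\zeta}\chi=0$ and
$\zeta^\dagger\hat F\zeta=0$. Then $\chi=0$, so $\psi_a=0$, and we obtain
(\ref{kse}). Conversely, (\ref{kse}) implies $W=-\mu\cV$ and all these
equations. Thus \emph{$D_IW=D=0$ is equivalent to the full set of bulk and wall
supersymmetry conditions}, for zero or negative cosmological constant. At such a
point $e^K|W|^2$ is stationary, and the other terms of (\ref{main}) are
quadratic in quantities that vanish. So $U$ is stationary under all admissible
variations, including those that do not vanish on the walls.

Now let $X$ be non--empty. We evaluate $\delta W=-3\mu\,\partial\cV$ on
variations $u$ and $c$ supported in the interior. For the first we use
(\ref{dWu}). For the second we use
$e^{3\Delta}\zeta^T\wh{dc}\,\zeta\,\vol=dc\wedge\Phi$ and
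$\zeta^\dagger\hat c\,\zeta\,\vol=i\,c\wedge\Theta$. We also impose $D=0$ for
the parameter $\tilde\Lambda$. The results are
\begin{equation}\label{bil}
df=2\mu e^{2\Delta}k\,,\qquad d\Phi=ifG-2i\mu e^{2\Delta}\Theta\,,\qquad
d(e^{2\Delta}k)=0\,.
\end{equation}
Local relations of this kind are known \cite{LS,GMMW}, as is the constancy of
$f$ in Minkowski vacua \cite{LS,SW}. We combine them with the wall conditions.

\subsubsection{Minkowski vacua}

Suppose $W=0$. Then $f$ is constant, and it vanishes on $X$, so $a_La_R=0$
everywhere. We may take $\theta=\zeta$ and $v=k$. By (\ref{bil}), the forms
$e^{2\Delta}v$ and $e^{3\Delta}\Omega$ are closed. The vector field
$Z=e^{-2\Delta}v^\sharp$ contracts with them to give $1$ and $0$ respectively.
Its flow therefore preserves both, and so it preserves the volume form
$e^{8\Delta}\vol$. It is also normal to $X$.

Flow inwards along $\pm Z$ from a component $X_0$ of $X$. Let
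$\ell(x)\in(0,\infty]$ be the time at which the trajectory of $x$ next meets the
boundary. Distinct trajectories are disjoint and the volume is finite, so
$L=\inf\ell$ is finite. The function $\ell$ is lower semicontinuous, so the set
$\{\ell=L\}$ is closed and non--empty. By transversality, $\ell$ is finite and
smooth near this set. The form $\pm e^{2\Delta}v$ is the differential of the
flow time and pulls back to zero on $X$, so $d\ell=0$ there. Hence
$\{\ell=L\}$ is also open, and it is all of $X_0$. The region swept out is then
open and closed in $M$.

We conclude that $M=X_0\times[0,L]$, with two walls of opposite $s$. The form
$e^{3\Delta}\Omega$ is the pull--back of a closed $(3,0)$--form on $X_0$. So
$X_0$ is a complex threefold with a holomorphic volume form, and its complex
structure is constant along the interval.

\subsubsection{Anti--de Sitter vacua}

Suppose $W\ne0$. On a wall let $(J,\Omega)$ be the $SU(3)$ structure defined by
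$\zeta$. Then $\Phi|_X=e^{3\Delta}\Omega$ and $\Theta|_X=-\frac12J\wedge J$, so
(\ref{bil}) gives
\begin{equation}\label{W1}
d\Omega=i\mu e^{-\Delta}\,J\wedge J+3\,\Omega\wedge d\Delta\qquad\text{on }X\,.
\end{equation}
The torsion class $\mathcal W_1=i\mu e^{-\Delta}$ vanishes nowhere. Thus the
almost complex structure is not integrable at any point of any wall.

Moreover, $f/\mu$ has a real differential and vanishes on $X$, so it is a real
function. It is not constant, because $k=sn$ on $X$. It therefore has an
interior extremum. At that point $k=0$, and (\ref{su3}) gives $|a_L|=|a_R|$.

Combining the two cases, we obtain the following alternative.

\begin{quote}
\emph{In a supersymmetric vacuum with at least one wall, either $W=0$,
$a_La_R\equiv0$ and $M$ is a complex threefold times an interval; or $W\ne0$,
every wall obeys (\ref{W1}) with $\mu\neq0$, and $|a_L|=|a_R|$ at some interior
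point.}
\end{quote}

In particular, if $|a_L|<|a_R|$ everywhere, then $a_L\equiv0$. Within the
present action this excludes the possibility, left open in \cite{AZ}, that $a_L$
is a small correction of order $\kappa^{4/3}$ or higher.

The second case does occur. The supersymmetric $AdS_4$ solution of \cite{AGK}
has as internal space an $S^4$ bundle over a compact hyperbolic three--manifold.
It comes from minimal seven--dimensional gauged supergravity. In the uplift of
that theory \cite{LP}, the metric is even and the three--form is odd under the
reflection of $S^4$ in its equator. The reflection acts as an involution on the
Killing spinors, and an eigenspinor is chiral on the equator. The bundle of
hemispheres is therefore a vacuum with one wall and $F=0$, in which $a_L$ and
$a_R$ are both non--zero. It is a wrapped version of the $AdS_7$ background of
\cite{Berkooz}.

\subsection{The volume and the orbifold length}

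Let $M=X_0\times[0,1]$, and consider any configuration, supersymmetric or not.
For each class in $H^2(X_0)$ choose a closed representative $\omega$, and put
$c=r(y)\,dy\wedge\omega$. Here $r$ has unit integral and is supported in
$(0,1)$. Since $H^7(M)=0$, the equation $d\tilde c=-c\wedge G$ has a solution,
to which we can add any class in $H^6(X_0)$. This gives $b_2(X_0)+1$ admissible
variations $Y$. They shift the periods of $C$ and $\tilde C$, which are the
axions of the chiral fields usually called $T^i$ and $S$. They leave $G$ and
$G_7$ fixed, so $\delta W(Y)=0$. On a closed manifold the same construction
would be obstructed by $\int c\wedge G$, which is how flux gives these fields a
superpotential there.

The partners $IY$ can be chosen admissible as well. Near $X$ the form $\tilde c$
is closed. By adding an exact form we can make it a pull--back from $X$ along
the normal geodesics, so that $u=u_nn$ on $X$. There (\ref{Pi}) gives
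$n_a\Pi^a\zeta=0$ and $\Pi^i\zeta=-\frac i2su_n\gamma^i\zeta$, while
$\sigma=\frac i4su_n\zeta$. Multiplying by $i$, we see that on $X$ the variation
$IY$ consists of $h=su_n(\frac12n\otimes n-\frac16g)$ and a shift of $\Delta$,
with $c=q=\delta\zeta=0$. This respects the wall conditions. Since (\ref{dW}) is
complex linear,
\begin{equation}
\delta W(Y)=\delta W(IY)=0
\end{equation}
at every configuration. So \emph{$W$ is independent of $S$ and of the $T^i$
associated with $H^2(X_0)$, for any flux, torsion, warping and gauge field, and
for any $a_L$ and $a_R$}. Contrary to the expectation in \cite{AZ}, it never
involves all the geometric moduli.

To see where the orbifold length sits, take $\zeta=\theta$. The variation
$c=v\wedge J$ has $v_a\Pi^a\theta=\frac{3i}2\theta$ and
$\sigma=-\frac{3i}4\theta$, and $\Pi^i\theta=\frac i2\gamma^i\theta$ in the
directions orthogonal to $v$. Its partner is therefore $h=v\otimes v$, a uniform
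stretching of the interval. In the warped Calabi--Yau background used in
\cite{AZ}, $v\wedge J$ is closed and $f=0$, so this stretching leaves $W$
unchanged. The length dependence found there is obtained at fixed flux density.
The periods of $G$ then change with the length, so that calculation compares
different flux sectors.

\section{Conclusions and discussion}

We have shown that the two functionals (\ref{WK}), with the gauge kinetic form
(\ref{N}), account for the complete classical potential of Ho\v{r}ava--Witten
supergravity. No mode was truncated and no expansion in the wall coupling was
made. The wall sector follows from the boundary condition on the three--form,
which produces the F--term in (\ref{dW}), the metric in (\ref{G}) and the
D--term in (\ref{D}).

The results concern the action of Section 2.1. Five--branes, gaugino condensates
and the bulk $R^4$ terms are not included. If the connection on $TX$ is fixed in
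terms of the metric, the BPS form (\ref{BPS}) remains true, since it holds for
every connection. The split into F--terms and D--terms, however, uses that
connection as an independent field. We have not shown that
non--supersymmetric minima are absent, because $U$ depends on $S$ and the $T^i$
through $K$ and $D$. Equation (\ref{main}) gives the exact functional in which
to look for them.

\appendix

\section{Conventions and definitions}

The matrices $\gamma_a$ are imaginary and antisymmetric, with
$\{\gamma_a,\gamma_b\}=2\delta_{ab}$ and $\gamma_1\cdots\gamma_7=i$. We take
$\Gamma_\mu=\gamma_\mu\otimes1$ and $\Gamma_a=\gamma_{(4)}\otimes\gamma_a$, with
$\gamma_{(4)}\eta_+=\eta_+$ and $\gamma^{0123}\eta_+=i\eta_+$. For an $r$--form,
$\hat\omega=\frac1{r!}\omega_{a_1\dots a_r}\gamma^{a_1\dots a_r}$ and
$\omega\cdot\omega'=\frac1{r!}\omega_{a_1\dots a_r}\omega'^{a_1\dots a_r}$. For
real $\omega$, the matrix $\hat\omega$ is symmetric for $r=0,3,4,7$ and
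otherwise antisymmetric. It is hermitian for $r=0,1,4,5$ and otherwise
antihermitian. We have $\wh{i_u\vol}=i\hat u$ and
\begin{gather}
2\,\wh{e^a\wedge\omega}=\gamma^a\hat\omega+(-1)^r\hat\omega\gamma^a\,,\qquad
2\,\wh{i_a\omega}=\gamma_a\hat\omega-(-1)^r\hat\omega\gamma_a\,,\\
\gamma^a\hat\omega\gamma_a=(-1)^r(7-2r)\,\hat\omega\,.\label{contr}
\end{gather}
In particular, every symmetric matrix $\Sigma$ satisfies
\begin{equation}\label{sym}
\Sigma+\gamma^a\Sigma\gamma_a=\tr\Sigma\,.
\end{equation}
A symmetric tensor acts on forms by
$h\cdot\omega=h_{ab}\,e^a\wedge i_b\omega$.

On $\Lambda^2\bS$ the pairing is $(P_1,P_2)=-\frac12\tr P_1P_2$, and
$x\wedge y=xy^T-yx^T$. Expanding the contractions gives
\begin{align}
(x\wedge P_1,P_2\wedge y)&=(P_1,P_2)\,x^Ty+x^TP_2P_1y\,,\label{ext3}\\
(P_1\wedge P_2,P_3\wedge x\wedge y)&=x^T\big[(P_1,P_3)P_2+(P_2,P_3)P_1
\nonumber\\
&\qquad\quad+P_1P_3P_2+P_2P_3P_1\big]y\,.\label{ext4}
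\end{align}

\section{Some useful formulae}

\paragraph{Derivation of (\ref{Pi}).}
Apply (\ref{ext4}) with $P_3=\gamma^e$, $x=\zeta$ and $y=\psi_e$, using
$(\gamma^a,\gamma^b)=-4\delta^{ab}$. The bracket equals
$-4h^{eb}\gamma_b-2t\gamma^e$ for $h_{ab}\gamma^a\wedge\gamma^b$. It equals
$-12\gamma^{ae}$ for $\gamma^{ab}\wedge\gamma_b$, and $-6\{\hat c,\gamma^e\}$
for $c_{abd}\gamma^{ab}\wedge\gamma^d$. This gives (\ref{Pi}).

\paragraph{Derivation of (\ref{kin}) and (\ref{pp}).}
The hermitian form (\ref{chi}) has the matrix $2\delta_{ab}+\gamma_a\gamma_b$,
whose inverse is $\frac12\delta_{ab}-\frac1{18}\gamma_a\gamma_b$. Also
$\gamma_a\Pi^a=-\frac32(3t+2i\hat u-\hat c)$. Hence (\ref{Pi}) implies
$p^\dagger p'=\zeta^\dagger\cM(Y,Y')\zeta$, where
\begin{equation}
\cM(Y,Y')=\tfrac12\Pi^{a\dagger}\Pi'^a
-\tfrac18(3t+2i\hat u-\hat c)^\dagger(3t'+2i\hat u'-\hat c')\,.
\end{equation}
Since $\cM(Y',Y)=\cM(Y,Y')^\dagger$, there are six cases. Using (\ref{contr})
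and $\gamma^{ba}\gamma^{ac}=6\delta^{bc}+5\gamma^{bc}$, we find
\begin{align*}
\cM(h,h')&=\tfrac12\big(\tr hh'+\tfrac{11}4tt'\big)
+\tfrac14[h,h']_{ab}\gamma^{ab}-\tfrac98tt'\,,\\
\cM(h,c')&=-\tfrac14\big(\wh{h\cdot c'}+\tfrac32t\hat c'\big)+\tfrac38t\hat c'
=-\tfrac14\wh{h\cdot c'}\,,\\
\cM(h,u')&=-\tfrac i4\big(\wh{hu'}-4t\hat u'\big)-\tfrac{3i}4t\hat u'
=\tfrac14\wh{h\cdot\tilde c'}\,,\\
\cM(u,u')&=\tfrac18\big(6\,u\cdot u'+\tfrac52[\hat u,\hat u']\big)
-\tfrac12\hat u\hat u'=\tfrac14u\cdot u'+\tfrac1{16}[\hat u,\hat u']\,,\\
\cM(c,u')&=\tfrac i{16}\big(3[\hat c,\hat u']+2\{\hat c,\hat u'\}\big)
-\tfrac i4\hat c\hat u'=\tfrac i{16}[\hat c,\hat u']\,,\\
\cM(c,c')&=-\tfrac1{32}\big(\hat c\hat c'+\gamma^a\hat c\hat c'\gamma_a\big)
=\tfrac14c\cdot c'-\tfrac1{16}[\hat c,\hat c']+\tfrac14\wh{c\wedge c'}\,.
\end{align*}
In the last line the symmetric part follows from (\ref{sym}). The antisymmetric
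part of $\hat c\hat c'$ has ranks 2 and 6, which are multiplied by $4$ and $-4$
respectively.

We compare this with the curvature of $\mathcal D$. The transport of frames by
$\delta e=he$ has curvature $-[h,h']$. Under it, the frame components of a fixed
form $\omega$ vary by $-h\cdot\omega$. As one--forms on field space, $c$ is
closed, while $\tilde c$ has exterior derivative $-c\wedge c'$. Therefore
\begin{multline}
\cR(Y,Y')=-\tfrac14[h,h']_{ab}\gamma^{ab}
+\tfrac14\big(\wh{h\cdot c'}-\wh{h'\cdot c}\big)\\
-\tfrac14\big(\wh{h\cdot\tilde c'}-\wh{h'\cdot\tilde c}
+\wh{c\wedge c'}\big)+[Q,Q']\,.
\end{multline}
In each of the six cases $\cM=\mathsf g-\cR$. This proves (\ref{pp}), and
setting $Y'=Y$ gives $|p|^2=\mathsf g(Y,Y)$.

\paragraph{Derivation of (\ref{Did}).}
By (\ref{ext3}), the left hand side of (\ref{Did}) is
\begin{equation}
\im\zeta^\dagger\Big[\big((\hat E,\gamma^a)+\gamma^a\hat E\big)\psi_a
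-\hat E^\dagger\rho\Big]\,.
\end{equation}
We evaluate the bracket for each parameter. The sign $\simeq$ means that we drop
hermitian matrices acting on $\zeta$ without derivatives, since they do not
contribute. We abbreviate $\nabla'_a=\nabla_a+\partial_a\Delta$.
\begin{align*}
w:\quad&2w^a\psi_a+\hat w(\gamma^a\psi_a+\rho)\simeq
\big(4\nabla_w+2w_b\gamma^{ba}\nabla'_a-\tfrac12[\hat w,\hat G]
+im\hat w\big)\zeta\,,\\
\Lambda:\quad&\gamma^a\hat\Lambda\psi_a+\hat\Lambda\rho\simeq
\big(\{\gamma^a,\hat\Lambda\}\nabla'_a
+\tfrac18(\gamma^a\hat\Lambda\hat G\gamma_a-3\hat\Lambda\hat G)\big)\zeta\,,\\
\tilde\Lambda:\quad&-\gamma^a\hat{\tilde\Lambda}\psi_a+\hat{\tilde\Lambda}\rho
\simeq\big(-[\gamma^a,\hat{\tilde\Lambda}]\nabla'_a
-\tfrac18(\gamma^a\hat{\tilde\Lambda}\hat G\gamma_a
+\hat{\tilde\Lambda}\hat G)\big)\zeta\,,\\
\tau:\quad&2i(\hat\tau\lambda-\tau^a\psi_a)\simeq-2i\,\tau^a\nabla_a\zeta\,.
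\end{align*}
In the first line the flux terms are $-\wh{i_wG}+\wh{i_wG_7}$. In the second,
$\hat\Lambda\hat G$ has ranks 2, 4 and 6. Rank 2 cancels, rank 4 is hermitian,
and rank 6 gives $-\wh{\Lambda\wedge G}$. In the third line the flux matrix is
imaginary, so only its symmetric part contributes. That part vanishes by
(\ref{sym}), since $\tr\hat{\tilde\Lambda}\hat G=0$. The fourth line contributes
nothing, because $\zeta$ has constant norm. The sum is (\ref{Did}).

\paragraph{Derivation of (\ref{quad}).}
The coefficient of $|d\Delta|^2$ is $1+\frac12-\frac{27}2=-12$. That of $m^2$ is
$\frac{28+98-54}{144}=\frac12$, and that of $\{\wh{d\Delta},\hat G\}$ is
$\frac16-\frac5{12}+\frac94=2$. The terms linear in $m$ cancel within each
square. Finally, (\ref{contr}) and (\ref{sym}) show that the terms quadratic in
$G$ are
\begin{equation}
\tfrac1{144}\big(9\gamma^a\hat G^2\gamma_a+13\hat G^2+50\hat G^2-54\hat G^2\big)
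=\tfrac1{16}\tr\hat G^2=\tfrac12|G|^2\,.
\end{equation}

\end{document}
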